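# Universal rigidity of complete multipartite frameworks and of joins of chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Gortler characterized the universally rigid complete bipartite frameworks by means of separating quadrics. We prove an exact quadric criterion for every join of chordal graphs, in particular for every complete multipartite graph, with no assumption on the position of the points. We show that a complete $k$-partite framework in $\mathbb R^d$ is universally rigid if and only if it is locally rigid in $\mathbb R^{(k-1)(d+2)}$, and that this dimension is optimal for $2\le k\le d+1$. For fixed $d$ the criterion can be tested in polynomial time. When $d$ is part of the input, three parts already make the problem as hard as strict semidefinite feasibility.

## 1. Introduction

A *framework* $(G,p)$ in $\mathbb R^d$, $d\ge1$, is a graph $G$ on a set $V$ of $N$ vertices together with points $p_i\in\mathbb R^d$, $i\in V$. A configuration $q$, in any dimension, is *equivalent* to $p$ if it has the same edge lengths. The framework is *universally rigid* if every equivalent configuration is congruent to $p$. It is *globally rigid in $\mathbb R^D$* if this holds for all configurations in $\mathbb R^D$, and *locally rigid in $\mathbb R^D$* if it holds for those near $p$. Local rigidity fails exactly when there is a nontrivial continuous flex [AR].

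Write $\hat p_i=(p_i,1)\in\mathbb R^{d+1}$. For $c\in\mathbb R^V$ put $Pc=\sum c_ip_i$ and $\hat Pc=\sum c_i\hat p_i$. A *stress* is a symmetric $V\times V$ matrix $\Omega$ that vanishes on pairs of distinct nonadjacent vertices and satisfies $\hat P\Omega=0$. PSD means positive semidefinite. *General position* means that any $d+1$ or fewer of the points are affinely independent.

### Previous results

Connelly and Gortler [CG2], extending the case $d=1$ of Jordán and Nguyen [JN], proved the following for complete bipartite frameworks with $N\ge d+2$.

* If a quadric strictly separates the two parts, the framework is not universally rigid.
* In general position the converse holds.
* In arbitrary position, universal rigidity can be decided in polynomial time by a sequence of linear programs.

To my knowledge these are the best results on the universal rigidity of such frameworks, and no analogue was known for three or more parts. Later papers treat generic global rigidity [CGT] and flexibility in the plane [KO] of complete bipartite graphs. Quadrics also describe infinitesimal flexes of bipartite frameworks [BR, W] and of joins [SY].

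Chordal frameworks are well understood through matrix completion [GJSW, BJ, A1, DPW]. For arbitrary graphs, universal rigidity is characterized by a PSD stress of maximal rank when $p$ is generic [GT], and by a sequence of $N\times N$ matrices in general [CG1]. These general characterizations are not known to give a polynomial-time test.

### New results

Let $G=G_1*\dots*G_k$ be a *join*: $V$ is the disjoint union of the nonempty vertex sets $V_a$ of the *factors* $G_a$, and vertices in different factors are always adjacent. If all factors are edgeless, $G$ is complete $k$-partite. Single vertices count as cliques.

Given a linear subspace $L\subseteq\mathbb R^{d+1}$, put
$$E=\mathbb R^{d+1}/L,\qquad v_i=\hat p_i+L,\qquad \varphi c=\sum_i c_iv_i,\qquad W_C=\operatorname{span}\{v_i:i\in C\},$$
$$K=\{(y_1,\dots,y_k)\in E^k: y_1+\dots+y_k=0\}.$$

**Definition.** The subspace $L$ is *separating* if there are quadratic forms $Q_1,\dots,Q_k$ on $E$ such that

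* **(S1)** $Q_a$ is negative definite on $W_C$ for every clique $C$ of $G_a$;
* **(S2)** $Q_1(y_1)+\dots+Q_k(y_k)>0$ for every nonzero $y\in K$.

For complete multipartite graphs, (S1) says that $Q_a(v_i)<0$ whenever $i\in V_a$ and $\hat p_i\notin L$. For $k=2$, (S2) says that $Q_1+Q_2$ is positive definite. So for a complete bipartite graph, $L=0$ is separating exactly when a quadric strictly separates the two parts. (In one direction use $Q_1$. In the other, take $Q_2=-Q_1+\delta I$ with $\delta>0$ small.)

A *clique vector* is a vector $c\in\mathbb R^V$ supported on a clique of a single factor. Let $Y(L)$ be the span of the clique vectors with $\varphi c=0$. Let $\mathcal D(L)$ be the space of symmetric $V\times V$ matrices that vanish on the diagonal and on the edges, and that annihilate $Y(L)$.

We record an equivalent configuration $q$, up to congruence, by the matrix
$$\Delta(q)_{ij}=\tfrac12\left(|p_i-p_j|^2-|q_i-q_j|^2\right).$$
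Let $\mathcal S$ be the set of all these matrices. Universal rigidity means $\mathcal S=\{0\}$.

**Theorem A.** Let $G$ be a join of chordal graphs and let $p$ be arbitrary.

1. If $L$ is separating, then $\mathcal S$ contains a nonempty relatively open subset of $\mathcal D(L)$.
2. There is a separating subspace $L^*$ with $\mathcal S\subseteq\mathcal D(L^*)$. The largest affine dimension of an equivalent configuration is $N-1-\dim(Y(L^*)\cap\ker\hat P)$.

In particular, $(G,p)$ is universally rigid if and only if $\mathcal D(L)=0$ for every separating $L$.

**Corollary B.** Let $G$ be complete multipartite.

1. $(G,p)$ fails to be universally rigid if and only if there are a separating $L$ and two vertices $i\ne j$ in the same part with $\hat p_i,\hat p_j\notin L$.
2. Let $\Omega$ be a PSD stress of any rank. If $p_j$ lies in the affine span of $\{p_i:\Omega_{ii}>0\}$, then the edge lengths determine the distance from $j$ to every vertex.
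3. If $p$ is in general position and $N\ge d+2$, the following are equivalent: $(G,p)$ is universally rigid; it has a nonzero PSD stress; $L=0$ is not separating.

**Theorem C.** Let $G$ be a join of $k\ge2$ chordal graphs, with clique number $\omega$. A framework $(G,p)$ in $\mathbb R^d$ is universally rigid if and only if it is locally rigid in $\mathbb R^D$, where
$$D=(k-1)(d+1)+\omega-1.$$
For complete $k$-partite graphs, $D=(k-1)(d+2)$. This is optimal for all $2\le k\le d+1$: there is a complete $k$-partite framework in general position in $\mathbb R^d$ that is globally rigid in $\mathbb R^{D-1}$ and flexible in $\mathbb R^D$.

**Theorem D.** Consider frameworks with rational coordinates.

1. For fixed $d$, universal rigidity of joins of chordal graphs is decidable in polynomial time.
2. For complete multipartite graphs, given by their parts, $2^{\operatorname{poly}(d)}N\log N$ arithmetic operations suffice, whatever the number of parts. The operands have $2^{\operatorname{poly}(d)}b$ bits if the coordinates have $b$ bits.
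3. From symmetric integer matrices $A_1,\dots,A_m$ one can construct in polynomial time a complete tripartite framework, with distinct points, that is universally rigid if and only if no real linear combination of the $A_t$ is positive definite.

Two cases of Theorem A were essentially known. The case $k=1$ follows from chordal completion theory, and the complete bipartite criterion is implicit in the algorithm of [CG2]. The remaining cases, and Theorems C and D, are new as far as I know. This includes Theorem C for complete bipartite graphs. Theorem D(3) shows that extending the polynomial-time theorem of [CG2] to three parts in unbounded dimension would put strict semidefinite feasibility in P.

The idea of projecting from a rigid subspace comes from [CG2]. The main step there is the construction of a PSD stress of maximal rank. That step fails for three parts (Example 5), and Lemma 3 replaces it. Lemma 3 builds on the known link between uniqueness of completions and the equation $\Delta\Omega=0$ [LV, A2].

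## 2. Obstructions to separation

In this section the factors are arbitrary graphs. We identify quadratic forms with their bilinear forms and matrices, and write $B[c]=c^TBc$. The component of $c\in\mathbb R^V$ in $\mathbb R^{V_a}$ is $c^a$, and $e_i$ denotes a standard basis vector.

Let $\Delta$ be symmetric and zero on the diagonal and on the edges. Then $\Delta$ is block diagonal, with blocks $\Delta_a$ indexed by the sets $V_a$. Define
$$g_\Delta(c)=|Pc|^2+\Delta[c]\qquad\text{on }\mathbf 1^\perp=\Big\{c:\sum c_i=0\Big\}.$$

**Lemma 1.** $\Delta\in\mathcal S$ if and only if $g_\Delta$ is PSD. In that case the corresponding configuration has affine dimension $\operatorname{rank}g_\Delta$. If $\Delta\in\mathcal S$ and $\hat Pc=0$, then $\Delta[c]\ge0$, and equality implies that $\Delta c$ is a multiple of $\mathbf 1$.

*Proof.* For $c\in\mathbf 1^\perp$ we have $|\sum c_iq_i|^2=-\frac12\sum c_ic_j|q_i-q_j|^2$, and similarly for $p$. Hence $g_{\Delta(q)}(c)=|\sum c_iq_i|^2$. Conversely, if $g_\Delta(c)=|Uc|^2$ for a linear map $U$, then $q_i=U(e_i-e_{i_0})$, for a fixed vertex $i_0$, satisfies $\Delta(q)=\Delta$.

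If $\hat Pc=0$, then $\Delta[c]=|\sum c_iq_i|^2\ge0$. If this is zero, then $(\Delta c)_j=\frac12\sum_ic_i(|p_i|^2-|q_i|^2)$, which does not depend on $j$. ∎

A *balanced family* for $L$ is a finite list of pairs $(c_j,z_j)$, where $c_j$ is a clique vector of a factor $G_{a(j)}$ and the $z_j$ are nonzero vectors in some $\mathbb R^s$, such that
$$z_j\perp z_l\quad\text{if }j\neq l\text{ and }a(j)=a(l),\qquad\qquad \sum_j(\varphi c_j)\,z_j^T=0. \tag{1}$$
It is an *obstruction* if it is nonempty and every $\varphi c_j$ is nonzero.

**Lemma 2.** $L$ is separating if and only if it has no obstruction.

*Proof.* Suppose that separating forms and an obstruction both exist. Put $X_a=\sum_{a(j)=a}(\varphi c_j)z_j^T$. Since $\sum X_a=0$, we may apply (S2) column by column. With (S1) and the orthogonality in (1), this gives
$$0\le\sum_a\operatorname{tr}(X_a^TQ_aX_a)=\sum_j|z_j|^2Q_{a(j)}(\varphi c_j)<0,$$
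a contradiction.

Now suppose $L$ is not separating. Map $(Q_1,\dots,Q_k)$ to the tuple consisting of the form $\sum Q_a(y_a)$ on $K$ and the forms $-Q_a|_{W_C}$, for all $a$ and all cliques $C$ of $G_a$. The image is a linear subspace that misses the open convex cone of tuples of positive definite forms. So some nonzero linear functional vanishes on the image and is nonnegative on the cone.

A functional that is nonnegative on positive definite forms is a finite sum of point evaluations. We therefore obtain $y^1,\dots,y^s\in K$ and vectors $w_j=\varphi c_j$, with $c_j$ a clique vector of $G_{a(j)}$, such that the $y^t$ and $w_j$ are not all zero and
$$X_aX_a^T=\sum_{a(j)=a}w_jw_j^T\quad\text{for every }a,\qquad\text{where }X_a=(y_a^1,\dots,y_a^s).$$
Discard the zero $w_j$. At least one $w_j$ remains, since otherwise all the $y^t$ would vanish too.

By adding zero vectors $y^t$, assume that $s$ is at least the number of $w_j$. Let $X_a'$ have as columns the $w_j$ with $a(j)=a$, padded with zeros to $s$ columns. Since $X_aX_a^T=X_a'X_a'^T$, we have $X_a=X_a'O_a$ for an orthogonal matrix $O_a$. Let $z_j^T$ be the row of $O_{a(j)}$ that corresponds to $w_j$. Then $\sum X_a=0$ gives (1). ∎

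Call a factor *active* if it contains a vertex with $v_i\ne0$. Lemma 2 has two immediate consequences.

* Deleting inactive factors does not change whether $L$ is separating, since no obstruction involves them.
* If $L$ is separating, at most $d+1$ factors are active. Indeed, a linear dependence among nonzero $v_i$ from distinct factors gives an obstruction with $s=1$.

Now define
$$\mathcal A=\{c\in\mathbb R^V:\Delta c=0\text{ for all }\Delta\in\mathcal S\},\qquad L^*=\hat P\mathcal A.$$
Thus $e_i\in\mathcal A$ means that the edge lengths determine all distances from $i$.

**Lemma 3.** Let $L\subseteq L^*$. In every balanced family for $L$, all the $c_j$ belong to $\mathcal A$. In particular $Y(L)\subseteq\mathcal A$.

*Proof.* Put $T=\sum c_jz_j^T$. By (1), $\hat P$ maps the columns of $T$ into $L\subseteq\hat P\mathcal A$. So there is a matrix $T'$ with columns in $\mathcal A$ such that $\hat P(T-T')=0$.

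Let $\Delta\in\mathcal S$. Since $\Delta T'=0$,
$$\operatorname{tr}\big((T-T')^T\Delta(T-T')\big)=\operatorname{tr}(T^T\Delta T)=\sum_{j,l}\langle z_j,z_l\rangle\,c_j^T\Delta c_l.$$
Every term on the right vanishes. If $j=l$ or $a(j)\ne a(l)$, then $c_j^T\Delta c_l=0$, and in the remaining case $z_j\perp z_l$. By Lemma 1, applied to the columns of $T-T'$, every column of $\Delta T=\Delta(T-T')$ is a multiple of $\mathbf 1$.

Hence $\Delta Tz_j$ is a constant vector. Since $\Delta$ is block diagonal, (1) shows that this vector agrees with $|z_j|^2\Delta c_j$ on $V_{a(j)}$. But $\Delta c_j$ vanishes at the vertices of a clique supporting $c_j$. So it vanishes on all of $V_{a(j)}$, and therefore $\Delta c_j=0$.

For the last assertion, a single clique vector with $\varphi c=0$, paired with $z=1$, is a balanced family. ∎

## 3. Completions on chordal graphs

From now on the factors are chordal. Order each $V_a$ so that, for every $i\in V_a$, the set $C_i$ of earlier neighbours of $i$ in $G_a$ is a clique. Every clique of $G_a$ then lies in some $C_i\cup\{i\}$.

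Such an order can be chosen to begin with any prescribed clique. This follows by induction from Dirac's theorem [D] that a noncomplete chordal graph has two nonadjacent vertices whose neighbourhoods are cliques.

Fix $L$. Write $Y(L)=\bigoplus Y_a$ with $Y_a\subseteq\mathbb R^{V_a}$, and put
$$\sigma_a=|V_a|-\dim Y_a,\qquad \rho_a=\max\{\dim W_C: C\text{ a clique of }G_a\}.$$
Call $i$ *free* if $v_i\notin W_{C_i}$.

Let $\Phi$ be a form on $E$ that is positive definite on $W_C$ for each clique $C$ of $G_a$. A *completion* of $\Phi$ is a PSD matrix $B$, indexed by $V_a$, with $B_{ij}=\Phi(v_i,v_j)$ whenever $i=j$ or $ij$ is an edge. The next lemma is the chordal completion theorem of [GJSW], with the rank information that we need.

**Lemma 4.**

1. $\Phi$ has a completion with kernel $Y_a$. For every order as above, $\sigma_a$ is the number of free vertices in $V_a$.
2. $\Phi$ has a completion of rank $\rho_a$. If $\sigma_a>\rho_a$, it has two different completions of this rank.
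3. $\mathcal D(L)\ne0$ if and only if $\sigma_a>\rho_a$ for some $a$.

*Proof.* A completion satisfies $B[c]=\Phi(\varphi c)$ for clique vectors $c$. Being PSD, it therefore annihilates $Y_a$.

We construct $B$ as the Gram matrix of vectors $u_i$, chosen in order. At step $i$, the assignment $v_j\mapsto u_j$, $j\in C_i$, defines an isometric embedding of $(W_{C_i},\Phi)$. We extend it to $W_{C_i\cup\{i\}}$. If $i$ is not free, this determines $u_i$. If $i$ is free, then $u_i=u_i'+h_in_i$. Here $u_i'\in\operatorname{span}\{u_j:j\in C_i\}$ and $h_i>0$ are determined, and $n_i$ is any unit vector orthogonal to that span.

(1) Choose each $n_i$ orthogonal to all earlier vectors. Then $\dim\ker B$ is the number of nonfree vertices. Each nonfree $i$ gives an element of $Y_a$ supported on $C_i\cup\{i\}$, with coefficient $1$ at $i$. These elements are independent, so $\ker B=Y_a$.

(2) Begin the order with a clique $C$ such that $\dim W_C=\rho_a$. It contains exactly $\rho_a$ free vertices, so $\sigma_a\ge\rho_a$. For free $i$ we have $\dim W_{C_i}<\rho_a$, so the whole construction can be carried out in $\mathbb R^{\rho_a}$. The vectors $u_j$, $j\in C$, span this space. If $\sigma_a>\rho_a$, there is a free vertex $i\notin C$. The two choices $\pm n_i$ then give different inner products of $u_i$ with some $u_j$, $j\in C$.

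(3) If $\sigma_a>\rho_a$, take any positive definite $\Phi$. The difference of two different completions, extended by zero, is a nonzero element of $\mathcal D(L)$. If $\sigma_a=\rho_a$, no vertex after $C$ is free, so $\mathbb R^{V_a}=\mathbb R^C+Y_a$. Every $\Delta\in\mathcal D(L)$ vanishes on $C\times C$ and annihilates $Y_a$, so $\Delta_a=0$. ∎

## 4. Proofs of Theorem A and Corollary B

Fix $L$ and put $r=\dim E$. Let
$$H=\Big\{(w,y)\in\mathbb R^d\times E^k:\ \sum_a y_a=(w,0)+L\Big\},\qquad \dim H=d+(k-1)r.$$
For a tuple $R=(R_1,\dots,R_k)$ of forms on $E$, define a form on $H$ by
$$F_R(w,y)=|w|^2+\sum_aR_a(y_a).$$

Suppose that $R$ satisfies (S1) and that $B_a$ is a completion of $-R_a$. Define a symmetric matrix $\Delta$ by
$$\Delta[c]=\sum_a\big(R_a(\varphi c^a)+B_a[c^a]\big). \tag{2}$$
It vanishes on the diagonal and on the edges and annihilates $Y(L)$, so $\Delta\in\mathcal D(L)$. For $c\in\mathbf 1^\perp$,
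$$g_\Delta(c)=F_R(Pc,\varphi c^1,\dots,\varphi c^k)+\sum_aB_a[c^a]. \tag{3}$$

Let $Q=(Q_a)$ satisfy (S1) and (S2). The PSD form $|w|^2$ on $H$ has kernel $0\times K$, and $\sum Q_a(y_a)$ is positive definite on that kernel. By compactness of the unit sphere,
$$F_{\varepsilon Q}\text{ is positive definite on }H\text{ for all small }\varepsilon>0. \tag{4}$$

**Proof of Theorem A.** (1) Take $R=\varepsilon Q$ as in (4), choose completions $B_a$ with kernels $Y_a$, and define $\Delta$ by (2). The PSD matrix $B=\bigoplus B_a$ has kernel $Y(L)$. Hence $B+\Delta'$ is PSD for every sufficiently small $\Delta'\in\mathcal D(L)$. By (3) and (4), $g_{\Delta+\Delta'}$ is PSD. Lemma 1 gives $\Delta+\Delta'\in\mathcal S$. Note also that, by (3) and (4), $\ker g_\Delta=Y(L)\cap\ker\hat P$.

(2) By Lemma 3, every vector $c_j$ of a balanced family for $L^*$ lies in $\mathcal A$, and so satisfies $\varphi c_j=0$. Thus $L^*$ has no obstruction, and it is separating by Lemma 2. Lemma 3 also gives $Y(L^*)\subseteq\mathcal A$, which says that $\mathcal S\subseteq\mathcal D(L^*)$.

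Consequently every $g_\Delta$ with $\Delta\in\mathcal S$ vanishes on $Y(L^*)\cap\ker\hat P$. The proof of (1) gives one with exactly this kernel. The dimension formula follows from Lemma 1. ∎

**Proof of Corollary B.** Here $Y(L)$ is spanned by the $e_i$ with $\hat p_i\in L$. So $\mathcal D(L)$ consists of all symmetric matrices supported on the nonedges $ij$ with $\hat p_i,\hat p_j\notin L$. This proves (1).

A PSD stress is the Gram matrix of vectors $z_i$, $i\in V$, that are pairwise orthogonal within each part and satisfy
$$\sum_i\hat p_iz_i^T=0. \tag{5}$$
If the stress is nonzero, the pairs $(e_i,z_i)$ with $z_i\neq0$ form an obstruction for $L=0$. Conversely, given an obstruction for $L=0$, the rows of $\sum c_jz_j^T$ are such vectors, and they are not all zero. So a nonzero PSD stress exists exactly when $L=0$ is not separating.

By Lemma 3, $\Omega_{ii}>0$ implies $e_i\in\mathcal A$, hence $\hat p_i\in L^*$. For $j$ as in (2) we get $\hat p_j\in L^*$, so $e_j\in Y(L^*)\subseteq\mathcal A$. This proves (2).

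For (3), a nonzero column of a PSD stress is an affine dependence. In general position it has at least $d+2$ nonzero entries, and the corresponding diagonal entries of the stress are positive. By (2), the framework is universally rigid. If instead $L=0$ is separating, there are at most $d+1$ parts. Some part then has two vertices, and (1) applies. ∎

**Example 5.** A complete bipartite framework that has a PSD stress with positive diagonal also has one of maximal rank [CG2]. This fails for three parts.

Let $u(\theta)=(\cos\theta,\sin\theta)$ and $\theta_a=2\pi a/3$. Place the vertices of $K_{2,2,2}$ at $p_{a\pm}=u(\theta_a\pm\pi/4)$, and put $z_{a\pm}=u(\theta_a\mp\pi/4)$. Then $z_{a+}\perp z_{a-}$, and the six vectors $z_{a\pm}$ sum to zero. The matrix $\sum_\pm p_{a\pm}z_{a\pm}^T$ is the reflection in the line spanned by $u(\theta_a)$, and these three reflections sum to zero. So (5) holds, and the framework is universally rigid.

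The affine dependences are the vectors $c_{a\pm}=\langle z_{a\pm},x\rangle\pm t$, with $x\in\mathbb R^2$ and $t\in\mathbb R$. They satisfy $\sum_ac_{a+}c_{a-}=-3t^2$. A PSD stress is a sum of matrices $cc^T$ with $c$ of this form, and it vanishes on the three nonedges. So $t=0$ in every term, and no PSD stress has rank $N-d-1=3$.

**Remark 6.** Theorem A(1) fails whenever some factor is not chordal. Place an induced cycle of length $\ell\ge4$ of that factor, in order, at the points $1,\dots,\ell$ of a line. Place each remaining vertex in a new dimension. The linear spans of the factors are independent, so (1) splits by factor and $L=0$ has no obstruction. Also $Y(0)=0$, so $\mathcal D(0)$ allows arbitrary entries on the nonedges. Yet the triangle inequality fixes the lengths of the chords of the cycle.

## 5. Proof of Theorem C

### The upper bound

Universal rigidity implies local rigidity in every dimension. Suppose that $(G,p)$ is not universally rigid. By Theorem A and Lemma 4, there is a separating $L$, with forms $Q_a$, such that $\sigma_a>\rho_a$ for some $a$.

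Since $k\ge2$, the map $H\to E$, $(w,y)\mapsto y_k$, is onto. For $\varepsilon$ as in (4), define a quadratic form on $E$ by
$$M_\varepsilon(x)=\min\{F_{\varepsilon Q}(w,y):(w,y)\in H,\ y_k=x\}.$$
Taking $w=0$ and $y=(-x,0,\dots,0,x)$ shows that $0\le M_\varepsilon\le\varepsilon(Q_1+Q_k)$.

Put $R_a=\varepsilon Q_a$ for $a<k$, and $R_k=\varepsilon Q_k-M_\varepsilon$. Then $R$ satisfies (S1), and $R=O(\varepsilon)$. The form $F_R$ is PSD, and its kernel is the $r$-dimensional space of minimizers. So it has rank $d+(k-2)r$.

Choose completions $B_a$ of $-R_a$ of rank $\rho_a$. By Lemma 4(2) there are at least two choices, so we may arrange that the matrix $\Delta_\varepsilon$ given by (2) is nonzero. Since $\sum\rho_a\le\omega$, formula (3) shows that $g_{\Delta_\varepsilon}$ is PSD of rank at most
$$d+(k-2)(d+1)+\omega=D.$$
This gives equivalent configurations $q^\varepsilon$ in $\mathbb R^D$ that are not congruent to $p$.

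Each $B_a$ is PSD with diagonal $O(\varepsilon)$, so $\Delta_\varepsilon\to0$ as $\varepsilon\to0$. Translate a fixed vertex of each $q^\varepsilon$ to the origin and pass to a convergent subsequence. The limit is congruent to $p$, and after one isometry of $\mathbb R^D$ it equals $p$. So $(G,p)$ is not locally rigid in $\mathbb R^D$.

### Optimality

Let $2\le k\le d+1$. Take $L=0$, so that $r=d+1$.

**Construction.** Split the coordinates of $\mathbb R^r$ into $k$ nonempty groups, with coordinate projections $\Pi_a$. Put
$$t_a=\frac{\operatorname{tr}\Pi_a}{r},\qquad \Theta_a=t_aI-\Pi_a,\qquad Q_a=\Theta_a^{-1}.$$
Then $\sum\Theta_a=0$ and $\operatorname{tr}\Theta_a=0$, and each $Q_a$ is nonsingular and indefinite.

Moreover $\sum Q_a(y_a)\ge0$ on $K$. To see this, fix a coordinate in group $b$, and let $\eta_a$ be that coordinate of $y_a$. Its contribution is
$$\sum_{a\ne b}\frac{\eta_a^2}{t_a}-\frac{\eta_b^2}{1-t_b}.$$
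This is nonnegative by Cauchy–Schwarz, because $\eta_b=-\sum_{a\ne b}\eta_a$ and $1-t_b=\sum_{a\ne b}t_a$.

For each $a$ choose a dense sequence in the nonempty open set $\{x\in\mathbb R^d:Q_a(\hat x)<0\}$, in such a way that all the points together are in general position. Let the part $V_a$ consist of the first $n\ge2$ points of the $a$-th sequence. For small $\delta>0$, the forms $Q_a+\delta I$ show that $L=0$ is separating. So the framework is not universally rigid, and by the upper bound it flexes in $\mathbb R^D$.

Call a tuple $S=(S_a)$ of forms *admissible* if $S_a(\hat p_i)\le0$ for all $a$ and $i\in V_a$, and $\sum S_a(y_a)\ge0$ on $K$.

**Claim.** For large $n$, every member of every nonzero admissible tuple is nonsingular.

Suppose not. Normalizing and passing to a limit, we obtain a tuple $S\neq0$ that has a singular member and is admissible for all $n$. By density, $S_a\le0$ on the closure of $\{Q_a<0\}$, which is $\{Q_a\le0\}$.

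The S-lemma [PT] says the following: if a form $Q$ takes a negative value, and a form $S$ is nonpositive wherever $Q$ is, then $S=\gamma Q-T$ with $\gamma\ge0$ and $T$ PSD. Write $S_a=\gamma_aQ_a-T_a$ in this way. For every $x$ we have $(\Theta_1x,\dots,\Theta_kx)\in K$. Summing over an orthonormal basis and using $\operatorname{tr}\Theta_a=0$ gives
$$0\le\sum_a\operatorname{tr}(\Theta_aS_a\Theta_a)=-\sum_a\operatorname{tr}(\Theta_aT_a\Theta_a).$$
Hence all $T_a=0$. The singular member $S_a$ then has $\gamma_a=0$. For $b\ne a$, admissibility shows that $\gamma_bQ_b=S_a+S_b$ is PSD, so $\gamma_b=0$. Thus $S=0$, a contradiction. This proves the claim.

Fix $n$ so large that the claim holds and that, for each $a$, no nonzero quadratic form vanishes on all $\hat p_i$ with $i\in V_a$. In particular these vectors span $\mathbb R^r$. Let $0\ne\Delta\in\mathcal S$. We must show that $\operatorname{rank}g_\Delta\ge D$.

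**Decomposing $\Delta$.** Let $Z_a=\mathbb R^{V_a}\cap\ker\hat P$. For $z\in Z_a$ and $c\in\mathbf 1^\perp$ we have $g_\Delta(z,c)=z^T\Delta_ac^a$. So $\Delta_a$ is PSD on $Z_a$. If $z\in Z_a$ and $\Delta_a[z]=0$, then $z\in\ker g_\Delta$. This forces $\Delta_az=0$, because $c^a$ is arbitrary when $k\ge2$.

It follows that $Z_a$ has a complement $X_a$ in $\mathbb R^{V_a}$ that is $\Delta_a$-orthogonal to it. The map $\hat P:X_a\to\mathbb R^r$ is an isomorphism. We can therefore write
$$\Delta_a[c]=S_a(\hat Pc)+B_a[c]\qquad(c\in\mathbb R^{V_a}),$$
where the two terms are the values of $\Delta_a$ on the $X_a$- and $Z_a$-components of $c$. The matrix $B_a$ is PSD.

The space $\mathbf 1^\perp$ is the $g_\Delta$-orthogonal direct sum of the $Z_a$ and of $\mathbf 1^\perp\cap\bigoplus X_a$. The last summand is isomorphic to $H$, and on it $g_\Delta$ is $F_S$. Hence $F_S$ is PSD and
$$\operatorname{rank}g_\Delta=\operatorname{rank}F_S+\sum_a\operatorname{rank}B_a.$$

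**Counting ranks.** Since $F_S$ is PSD and $S_a(\hat p_i)=-(B_a)_{ii}\le0$ for $i\in V_a$, the tuple $S$ is admissible. It is nonzero, for otherwise every $B_a$ would have zero diagonal and $\Delta$ would vanish. By the claim, every $S_a$ is nonsingular. Then every $B_a$ is nonzero, since $S_a$ does not vanish on the whole part $V_a$.

If $(w,y)\in\ker F_S$, pairing with $0\times K$ gives $S_1y_1=\dots=S_ky_k$. So $y_1$ determines $(w,y)$, and $\dim\ker F_S\le r$. Therefore
$$\operatorname{rank}g_\Delta\ge d+(k-2)(d+1)+k=(k-1)(d+2).$$
By Lemma 1, the framework is globally rigid in $\mathbb R^{D-1}$. ∎

## 6. Algorithms

**Proof of Theorem D(1).** The vertex sets of the components of the complement of $G$ give a decomposition into chordal factors. Compute orders as in Section 3. By Theorem A and Lemma 4, we must decide whether some separating $L$ has $\sigma_a>\rho_a$ for some $a$.

Enumerate $r\le d+1$ and the set of at most $d+1$ active factors. There are polynomially many choices. The unknowns are an $r\times(d+1)$ matrix $\pi$ of rank $r$, with kernel $L$, and the forms $Q_a$ on $\mathbb R^r$ of the active factors. These are $O(d^3)$ real variables.

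For each of the cliques $C=C_i$ and $C=C_i\cup\{i\}$, fix a matrix $M_C$ whose columns are a basis of $\operatorname{span}\{\hat p_j:j\in C\}$. Then:

* $\dim W_C=\operatorname{rank}(M_C^T\pi^T\pi M_C)$. These numbers determine the active factors and all the $\sigma_a$ and $\rho_a$.
* $Q_a$ is negative definite on $W_C$ exactly when $M_C^T\pi^TQ_a\pi M_C$ has $\dim W_C$ negative eigenvalues.
* The condition $\operatorname{rank}\pi=r$, and (S2) for the active factors, each say that one matrix is positive definite.

So all the conditions depend only on the inertias of $O(N)$ symmetric matrices of bounded size. By Descartes' rule, the inertia of a symmetric matrix is determined by the signs of the coefficients of its characteristic polynomial. For a fixed number of variables and bounded degree, all sign vectors attained by a list of rational polynomials can be listed in polynomial time [BPR, Chapter 13]. We check each of them. ∎

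**Proof of Theorem D(2).** We maintain a subspace $L\subseteq L^*$ spanned by some of the $\hat p_i$, starting with $L=0$. List the vertices with $\hat p_i\notin L$. Call an initial segment of the list *good* if $L$ is separating for the subframework it induces. By Lemma 2, initial segments of good segments are good.

If the whole list is good, then $L$ is separating for $(G,p)$, and we stop. If two listed vertices lie in one part, the framework is not universally rigid, by Corollary B(1). Otherwise every nonedge has an end $i$ with $e_i\in Y(L)\subseteq\mathcal A$, and the framework is universally rigid.

If the whole list is not good, find the shortest bad initial segment by binary search. It has an obstruction, which must involve its last vertex $i$. Lemma 3 gives $\hat p_i\in L^*$. Add $\hat p_i$ to $L$ and repeat. This happens at most $d+1$ times, so we test $O(d\log N)$ segments in all.

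A segment that meets more than $d+1$ parts is bad. For any other segment, scale the strict inequalities to $Q_a(v_i)\le-1$ and $(\bigoplus Q_a)|_K\succeq I$, in a fixed basis of $K$. Write each $Q_a$ as a difference of two PSD matrices and add a PSD slack matrix. The result is a system of $m\le N+O(d^4)$ linear inequalities over the PSD matrices of order $n=O(d^2)$.

Porkolab and Khachiyan [PK] decide such a system with $m\,n^{O(\min\{m,n^2\})}$ arithmetic operations on numbers of $l\,n^{O(\min\{m,n^2\})}$ bits, where $l$ bounds the bit length of the coefficients. Here $l=\operatorname{poly}(d)\,b$, which gives the stated bounds. ∎

## 7. Hardness for three parts

We prove Theorem D(3). Let the matrices $A_t$ have order $n$. By separation of convex sets, no linear combination of them is positive definite if and only if
$$\text{there is a nonzero PSD matrix }X\text{ with }\operatorname{tr}(A_tX)=0\text{ for all }t. \tag{6}$$

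### Step 1: a normal form

Let $b_1,\dots,b_h\in\mathbb Z^n$ be the vectors $e_j$ and $e_j\pm e_l$, $j<l$. For $\xi=(\xi_0,\dots,\xi_h)$ put
$$M(\xi)=\sum_{s\ge1}\xi_sb_sb_s^T,\qquad X(\xi)=4\xi_0I-M(\xi).$$
Consider the system
$$X(\xi)\succeq0,\qquad \operatorname{tr}(A_tX(\xi))=0\ \text{ for all }t,\qquad \xi_0=n\operatorname{tr}X(\xi). \tag{7}$$

A nonzero nonnegative solution of (7) has $\xi_0>0$, since otherwise $M(\xi)\preceq0$ forces $\xi=0$. Then $X(\xi)\ne0$, and (6) holds.

Conversely, let $X$ satisfy (6), with trace $1$, so that $|X_{jl}|\le1$. Take $\xi_0=n$. Give $e_j\pm e_l$ the coefficient $1\mp X_{jl}/2$, and give $e_j$ the coefficient $2n+2-X_{jj}$. Then $X(\xi)=X$, so (7) has a strictly positive solution.

The linear equations in (7) are homogeneous with integer coefficients. Expand the coefficients in binary, and note that a power of two is a square or a sum of two equal squares. Each equation then takes the form
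$$\sum_u\alpha_u^2\,\xi_{s(u)}=\sum_w\beta_w^2\,\xi_{s'(w)}, \tag{8}$$
with integers $\alpha_u,\beta_w$ and polynomially many terms.

### Step 2: three orthogonal families

We build a system of integer linear relations among unknown vectors $z_i$, each of which has one of three colours. A *solution*, in a Euclidean space of any dimension, must satisfy the relations and make distinct unknowns of the same colour orthogonal.

A *block* consists of four unknowns of one colour. Its four *ports* are the signed sums of these unknowns given by the rows of a $4\times4$ Hadamard matrix. If the unknowns are orthogonal, the four ports have equal norms. Conversely, if the ports are orthogonal with a common squared norm $\tau$, then the unknowns are orthogonal with squared norm $\tau/4$.

For each $s\in\{0,\dots,h\}$ take a prism over a cycle of length $3\ell$. Colour its vertex $(j,\epsilon)\in\mathbb Z_{3\ell}\times\{0,1\}$ by $j+\epsilon \bmod 3$. This is a connected, properly coloured cubic graph with $2\ell$ vertices of each colour. At each vertex put a block of that colour, said to be of *type* $s$. Assign the first three ports of the block to the three incident edges, and call the fourth port its *output*.

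We impose the following groups of relations. Each output named in (b) or (c) is taken from a new block. A polynomially large $\ell$ provides enough blocks.

* **(a)** For each edge of each prism, equate its two ports.
* **(b)** For each equation (8), impose $\sum\alpha_ux_u=\sum\beta_wx_w'$. Here $x_u$ is an output of colour 1 and type $s(u)$, and $x_w'$ is an output of colour 2 and type $s'(w)$.
* **(c)** Impose the $n$ relations $x_j+x_j'=\sum_{s\ge1}(b_s)_j\,x_s''$, for $j=1,\dots,n$. Here $x_j$ and $x_j'$ are outputs of type $0$ and of colours 1 and 2 respectively, and $x_s''$ is an output of type $s$ and colour 3.

*A nonzero solution implies (6).* By (a), all ports of type $s$ have a common squared norm $\xi_s\ge0$, and $\xi\ne0$. Distinct outputs of one colour come from distinct blocks, so they are orthogonal. Taking squared norms in (b) gives (8).

The right-hand sides in (c) have Gram matrix $M(\xi)$. For $\gamma\in\mathbb R^n$, the triangle inequality gives
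$$\sqrt{M(\xi)[\gamma]}\le\Big|\sum\gamma_jx_j\Big|+\Big|\sum\gamma_jx_j'\Big|=2\sqrt{\xi_0}\,|\gamma|.$$
So $X(\xi)\succeq0$. Thus $\xi$ solves (7), and (6) follows.

*If (6) holds, there is a solution with every unknown nonzero.* Let $\xi$ be a strictly positive solution of (7). It suffices to choose the ports so that the relations hold, ports of type $s$ have squared norm $\xi_s$, and ports of the same colour are orthogonal.

Each port occurs in at most one of the following: a single relation (a), a single relation (b), or the group (c). We realize these in mutually orthogonal subspaces, and give unused ports new orthogonal directions.

* In (a) the two ports have different colours, so they may be taken equal.
* In (b), choose two orthogonal families with the required norms. By (8), the two sums have the same norm. An orthogonal transformation of one family makes them equal.
* In (c), choose orthogonal $x_s''$ with the required norms, and let $y_j$ be the $j$-th right-hand side. Choose vectors $y_j'$, orthogonal to all the $x_s''$, with Gram matrix $X(\xi)$. Put $x_j=(y_j+y_j')/2$ and $x_j'=(y_j-y_j')/2$. Each of these two families has Gram matrix $(M(\xi)+X(\xi))/4=\xi_0I$.

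### Step 3: the framework

Write the relations as $\sum_im_iz_i^T=0$, where $m_i\in\mathbb Z^{d+1}$ and $d+1$ is the number of relations.

The $m_i$ are nonzero and pairwise nonproportional. Indeed, unknowns from different blocks occur in different triples of relations (a). Within a block, the four columns of the Hadamard matrix remain pairwise nonproportional after one row is deleted.

Let $\theta$ be an integer exceeding $1$ plus the largest absolute value of an entry of the $m_i$. Then $f(x)=\sum_j\theta^jx_j$ vanishes on no $m_i$. Choose rational coordinates in which $f$ is the last coordinate, and define $\hat p_i=m_i/f(m_i)$. With the colours as parts, this is a complete tripartite framework with distinct rational points, constructed in polynomial time.

By (5), its PSD stresses are exactly the Gram matrices of the vectors $f(m_i)z_i$, where $(z_i)$ is a solution. If (6) holds, there is a PSD stress with positive diagonal, and the framework is universally rigid by Corollary B(2). If (6) fails, there is no nonzero PSD stress. Then $L=0$ is separating, and the framework is not universally rigid by Corollary B(1). ∎

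**Remark 7.** For any graph, Lemma 1 reduces universal rigidity to $O(N^2)$ semidefinite feasibility problems. For each nonedge $ij$ and each sign, one asks for $\Delta$ and $t$ with $g_\Delta\succeq0$ and $\left(\begin{smallmatrix}\pm\Delta_{ij}&1\\1&t\end{smallmatrix}\right)\succeq0$. The preprint [M, Proposition 1] states that general and strict rational semidefinite feasibility are polynomial-time equivalent. Given that result, which is not used elsewhere in this paper, universal rigidity of arbitrary frameworks is polynomial-time Turing equivalent to the complete tripartite case. A related hardness theorem, for uniqueness in the Max-Cut relaxation, appears in [BCN].
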